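\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dth}{\,\frac{d\theta}{2\pi}}
\DeclareMathOperator{\Real}{Re}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A Sum of Squares for Two Singular Points]
{A Sum of Squares for the Szeg\H{o} Theorems\\ With Two Singular Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\mu=w(\theta)\frac{d\theta}{2\pi}+d\mu_{\rm s}$ be a probability measure
on the unit circle. Simon and Zlato\v{s} characterized the condition
\[
\int [1-\cos(\theta-\theta_1)][1-\cos(\theta-\theta_2)]\log w(\theta)\dth>-\infty
\]
in terms of the Verblunsky coefficients of $\mu$, both for
$\theta_1\neq\theta_2$ and for $\theta_1=\theta_2$. We give a short proof of
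their theorems. It rests on one identity, valid for all $\theta_1,\theta_2$,
which writes the corresponding integral of $-\log(1-\abs{f}^2)$, with $f$ the
Schur function of $\mu$, as a sum of nonnegative terms. Only the Schur
algorithm and basic facts about boundary values in the disk are used.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our subject is a pair of theorems about orthogonal polynomials on the unit
circle; the general theory can be found in \cite{OPUC1}. Fix a probability
measure
\[
d\mu=w(\theta)\dth+d\mu_{\rm s}
\]
on $\partial\bbD$ with infinite support, where $d\mu_{\rm s}$ is its singular
part. Its Schur function $f:\bbD\to\bbD$ is determined by
\begin{equation}\label{1.1}
\frac{1+zf(z)}{1-zf(z)}=\int\frac{e^{i\theta}+z}{e^{i\theta}-z}\,d\mu(\theta).
\end{equation}
To any analytic $g:\bbD\to\bbD$ that is not a finite Blaschke product, the
Schur algorithm attaches functions $g_0=g,g_1,g_2,\dots$ of the same kind and
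parameters $\beta_j=g_j(0)\in\bbD$ through
\begin{equation}\label{1.2}
g_j(z)=\frac{\beta_j+zg_{j+1}(z)}{1+\bar\beta_jzg_{j+1}(z)}.
\end{equation}
As in \cite{SZ}, we define the Verblunsky coefficients
$\{\alpha_j\}_{j=0}^\infty$ of $\mu$ to be the parameters of $f$. By
Geronimus' theorem (see \cite{OPUC1}), they are also the recursion
coefficients of the orthogonal polynomials.

Szeg\H{o}'s theorem says that $\log w$ is integrable exactly when
$\alpha\in\ell^2$. Simon \cite[Section~2.8]{OPUC1} found the analog for
$(1-\cos\theta)\log w$, and Simon--Zlato\v{s} \cite{SZ} proved the following
two results. Here $(\delta\alpha)_j=\alpha_{j+1}$.

\begin{theorem}[\cite{SZ}]\label{T1.1}
Let $\theta_1,\theta_2\in[0,2\pi)$ be distinct. Then
\begin{equation}\label{1.3}
\int[1-\cos(\theta-\theta_1)][1-\cos(\theta-\theta_2)]\log w(\theta)\dth>-\infty
\end{equation}
if and only if
$(\delta-e^{-i\theta_2})(\delta-e^{-i\theta_1})\alpha\in\ell^2$ and
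$\alpha\in\ell^4$.
\end{theorem}

\begin{theorem}[\cite{SZ}]\label{T1.2}
Let $\theta_1=\theta_2$. Then \eqref{1.3} holds if and only if
$(\delta-e^{-i\theta_1})^2\alpha\in\ell^2$ and $\alpha\in\ell^6$.
\end{theorem}

The proof in \cite{SZ} is built on the relative Szeg\H{o} function and the
semicontinuity of entropy, and it makes separate calculations for antipodal,
coincident, and general points. The coincident case needs a discrete
Gagliardo--Nirenberg inequality. In the general case the sum rule has a term
of the wrong sign, which is controlled by a chain of estimates and
Rakhmanov's theorem.

We will replace all of this by one identity. Let $a\in[-1,1]$ and
$\kappa=4+8a^2$. For $g$ as above, set $\beta_j=0$ when $j<0$, and define
\begin{gather}
Z(g)=-8\int(\cos\theta-a)^2\log\bigl(1-\abs{g(e^{i\theta})}^2\bigr)\dth
\in[0,\infty],\label{1.4}\\
\rho_j^2=1-\abs{\beta_j}^2,\qquad
\gamma_j=\beta_{j+1}-2a\beta_j+\beta_{j-1}.\label{1.5}
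\end{gather}
For $0\le t<1$, let
\begin{equation}\label{1.6}
\begin{split}
G(t)&=-\kappa\bigl[\log(1-t)+t+\tfrac12t^2\bigr]-4a^2t^3\\
&=\tfrac43(1-a^2)t^3+\kappa\sum_{k\ge4}\frac{t^k}{k}.
\end{split}
\end{equation}
Thus $G(t)\ge t^4$, and $G(t)=O(t^3)$ as $t\to0$.

\begin{theorem}\label{T1.3}
We have $Z(g)=\sum_{j=-1}^\infty T_j$, with both sides possibly infinite,
where
\begin{equation}\label{1.7}
\begin{split}
T_j={}&\rho_j^2\abs{\gamma_j}^2
+\bigl|\gamma_j-2a\abs{\beta_j}^2\beta_j\bigr|^2\\
&+\abs{\beta_j}^2\abs{\beta_{j+1}-\beta_{j-1}}^2
+\abs{\beta_j^2-\beta_{j-1}^2}^2+G(\abs{\beta_j}^2).
\end{split}
\end{equation}
\end{theorem}

All five terms are nonnegative, with no smallness assumption on $\beta$. In
particular, $Z(g)<\infty$ forces $\beta_j\to0$, which is why Rakhmanov's
theorem is not needed.

Several ingredients come from earlier work. Combining a step-by-step rule with
semicontinuity is the method of Killip--Simon \cite{KS} and Simon--Zlato\v{s}
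\cite{SZ03}. Working with $\log(1-\abs{f}^2)$ is modeled on Boyd's formula
$\sum\log(1-\abs{\alpha_j}^2)=\int\log(1-\abs{f}^2)\frac{d\theta}{2\pi}$
\cite{Boyd}; see also Khrushchev \cite{Khr}. The Taylor coefficients in
Lemma~\ref{L2.2} are known in equivalent forms \cite{SZ,GZ,TT}. The rotation
in Lemma~\ref{L2.1} is from \cite{SZ}. That paper also has sum rules with
terms of one sign for $a=0$ and $a=1$, and the third and fourth terms of
\eqref{1.7} occur in the latter. What appears to be new is the decomposition
\eqref{1.7}, which works for every $a$, and the resulting proof.

There are other approaches to such theorems. Denisov--Kupin \cite{DK} gave a
less explicit criterion for every polynomial weight, and Golinskii--Zlato\v{s}
\cite{GZ} an explicit one assuming $\alpha\in\ell^4$. Breuer--Simon--Zeitouni
\cite{BSZ} used large deviations to reprove the antipodal and coincident cases
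for real $\alpha_j$, and Du \cite{Du} derived sum rules from formulas for the
coefficients of the orthogonal polynomials. For one point of arbitrary order,
see Yan \cite{Yan} and Piao \cite{Piao}. For several points of higher order,
Lukic \cite{Luk} disproved the conjecture stated in \cite{OPUC1,SZ}, and Yan
\cite{Yan2} has recently given a counterexample to Lukic's revision of it.
None of these results is used below.

Besides \eqref{1.2}, we need only three classical facts \cite{Dur}. The
Poisson integral of $\mu$ has radial limit $w$ a.e. A bounded analytic
function on $\bbD$ has radial limits a.e., and their Fourier series is its
Taylor series. If the function is not identically zero, the logarithm of its
modulus is integrable on $\partial\bbD$.

Section~\ref{s2} collects three properties of $Z$. Section~\ref{s3} proves
Theorem~\ref{T1.3}, and Section~\ref{s4} deduces Theorems~\ref{T1.1} and
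\ref{T1.2} from it.

\section{The Schur Algorithm}\label{s2}

We first restate \eqref{1.3} in terms of $Z$. Given
$\theta_1,\theta_2\in[0,2\pi)$, let
\begin{equation}\label{2.1}
\varphi=\tfrac12(\theta_1+\theta_2),\qquad
a=\cos\tfrac12(\theta_1-\theta_2),\qquad g(z)=f(e^{i\varphi}z).
\end{equation}
Then $\abs{a}<1$ if $\theta_1\ne\theta_2$, and $a=1$ if $\theta_1=\theta_2$.

\begin{lemma}\label{L2.1}
With these choices, \eqref{1.3} holds if and only if $Z(g)<\infty$. Moreover,
for $j\ge0$,
\begin{equation}\label{2.2}
\abs{\beta_j}=\abs{\alpha_j},\qquad
\abs{\gamma_{j+1}}=
\bigl|\{(\delta-e^{-i\theta_2})(\delta-e^{-i\theta_1})\alpha\}_j\bigr|.
\end{equation}
\end{lemma}

\begin{proof}
Taking real parts and radial limits in \eqref{1.1}, we get
\[
\log w(\theta)=\log\bigl(1-\abs{f(e^{i\theta})}^2\bigr)
-2\log\abs{1-e^{i\theta}f(e^{i\theta})}\quad\text{a.e.}
\]
The last term is integrable, since $1-zf$ is bounded, analytic, and equal to
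$1$ at $0$. The weight in \eqref{1.3} equals $(\cos(\theta-\varphi)-a)^2$, so
the first claim follows by translating $\theta$.

By \eqref{1.2}, $g_j(z)=e^{ij\varphi}f_j(e^{i\varphi}z)$, and so
$\beta_j=e^{ij\varphi}\alpha_j$. This gives \eqref{2.2}, because
$2ae^{-i\varphi}=e^{-i\theta_1}+e^{-i\theta_2}$ and
$e^{-2i\varphi}=e^{-i\theta_1}e^{-i\theta_2}$.
\end{proof}

For the rest of this section and in the next, $g$ and $a\in[-1,1]$ are
arbitrary. We will use that, for $z=e^{i\theta}$,
\begin{equation}\label{2.3}
8(\cos\theta-a)^2=\kappa-16a\cos\theta+4\cos2\theta=2\abs{1-2az+z^2}^2.
\end{equation}

\begin{lemma}\label{L2.2}
For $j\ge0$, we have $Z(g_j)=Z(g_{j+1})-\kappa\log\rho_j^2+U_{j+1}$, where
\begin{equation}\label{2.4}
U_j=\Real\bigl[-16a\bar\beta_{j-1}\beta_j
+4\rho_j^2\bar\beta_{j-1}\beta_{j+1}-2\bar\beta_{j-1}^2\beta_j^2\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Since $\abs{\beta_j}<1$, the function $h=\log(1+\bar\beta_jzg_{j+1})$ is
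bounded and analytic. By \eqref{1.2}, a.e.\ on $\partial\bbD$,
\[
-\log(1-\abs{g_j}^2)=-\log(1-\abs{g_{j+1}}^2)-\log\rho_j^2+2\Real h.
\]
Again by \eqref{1.2},
$g_{j+1}=\beta_{j+1}+\rho_{j+1}^2\beta_{j+2}z+O(z^2)$. Thus
$h=h_1z+h_2z^2+O(z^3)$ with
\[
h_1=\bar\beta_j\beta_{j+1},\qquad
h_2=\rho_{j+1}^2\bar\beta_j\beta_{j+2}-\tfrac12\bar\beta_j^2\beta_{j+1}^2.
\]
Now integrate against \eqref{2.3}. The term $2\Real h$ contributes
$\Real(-16ah_1+4h_2)=U_{j+1}$.
\end{proof}

Let $g^{(n)}$ be the function with parameters $\beta_0,\dots,\beta_n,0,0,\dots$,
obtained by running \eqref{1.2} backwards with $0$ in place of $g_{n+1}$.

\begin{lemma}\label{L2.3}
$Z(g)\le\liminf_{n\to\infty}Z(g^{(n)})$.
\end{lemma}

\begin{proof}
Let $c_{k,m}(g)$ be the coefficient of $z^m$ in $(1-2az+z^2)g(z)^k$. By
\eqref{2.3}, the series $-\log(1-t)=\sum_{k\ge1}t^k/k$, monotone convergence,
and Parseval's identity,
\[
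Z(g)=\sum_{m\ge0}\,\sum_{k\ge1}\frac2k\,\abs{c_{k,m}(g)}^2,
\]
and likewise for $g^{(n)}$. Induction in \eqref{1.2} shows that the Taylor
coefficients of $g$ up to order $n$ depend only on $\beta_0,\dots,\beta_n$.
So $c_{k,m}(g^{(n)})=c_{k,m}(g)$ for $m\le n$, and $Z(g^{(n)})$ is at least
the sum of the terms above with $m\le n$. That sum increases to $Z(g)$.
\end{proof}

\section{The Sum of Squares}\label{s3}

The next lemma contains all the algebra needed for Theorem~\ref{T1.3}.

\begin{lemma}\label{L3.1}
For every $j$, we have $T_j=-\kappa\log\rho_j^2+U_j+B_j-B_{j-1}$, where
\[
B_j=2\abs{\beta_{j+1}}^2-2\abs{\beta_j}^2-\abs{\beta_j}^4
-8a\Real(\bar\beta_j\beta_{j+1}).
\]
\end{lemma}

\begin{proof}
Write $(x,y,v)=(\beta_{j-1},\beta_j,\beta_{j+1})$. Since $\gamma_j+2ay=v+x$,
\[
\abs{\gamma_j}^2+4a\Real(\bar y\gamma_j)-\abs{v-x}^2
=4\Real(\bar xv)-4a^2\abs{y}^2.
\]
Hence the first three terms in \eqref{1.7} add up to
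\[
2\abs{\gamma_j}^2-4\abs{y}^2\Real(\bar xv)+4a^2\abs{y}^4+4a^2\abs{y}^6.
\]
Add the other two terms, and insert
\begin{align*}
2\abs{\gamma_j}^2&=2\abs{v}^2+8a^2\abs{y}^2+2\abs{x}^2
+\Real[4\bar xv-8a(\bar xy+\bar yv)],\\
\abs{y^2-x^2}^2&=\abs{x}^4+\abs{y}^4-2\Real(\bar x^2y^2),\\
G(\abs{y}^2)&=-\kappa\log\rho_j^2-(4+8a^2)\abs{y}^2-(2+4a^2)\abs{y}^4
-4a^2\abs{y}^6.
\end{align*}
The polynomial terms containing $a^2$ cancel, and we obtain
\[
\begin{split}
T_j+\kappa\log\rho_j^2-U_j
={}&2\abs{v}^2-4\abs{y}^2+2\abs{x}^2-\abs{y}^4+\abs{x}^4\\
&-8a\Real(\bar yv-\bar xy).
\end{split}
\]
The right side is $B_j-B_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.3}]
Sum Lemma~\ref{L2.2} over $0\le j\le n$ and Lemma~\ref{L3.1} over
$-1\le j\le n$. Since $\rho_{-1}=1$ and $U_{-1}=U_0=B_{-2}=0$, this gives
\begin{equation}\label{3.1}
Z(g)=Z(g_{n+1})+\sum_{j=-1}^nT_j+R_n,\qquad R_n=U_{n+1}-B_n.
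\end{equation}
Here $R_n$ is a fixed polynomial, without constant term, in
$\beta_n,\beta_{n+1},\beta_{n+2}$ and their conjugates. In particular, it is
bounded in $n$. As $Z(g_{n+1})\ge0$, we see that $\sum T_j=\infty$ implies
$Z(g)=\infty$.

Suppose instead that $\sum T_j<\infty$. Since $T_j\ge\abs{\beta_j}^8$, we have
$\beta_j\to0$. Thus $R_n\to0$, and \eqref{3.1} gives $Z(g)\ge\sum T_j$. For the
reverse inequality, apply \eqref{3.1} to $g^{(n)}$, with $n+1$ in place of
$n$. The first and last terms on the right vanish, so
\[
Z(g^{(n)})=\sum_{j=-1}^{n-1}T_j+T_n^{(n)}+T_{n+1}^{(n)},
\]
where $T_j^{(n)}$ is \eqref{1.7} for $g^{(n)}$. The last two terms are
continuous functions of $(\beta_{n-1},\beta_n)$ that vanish at $(0,0)$, so
they tend to $0$. Lemma~\ref{L2.3} now gives $Z(g)\le\sum T_j$.
\end{proof}

\section{Distinct and Coincident Points}\label{s4}

Let $a$ and $g$ be given by \eqref{2.1}. By Lemma~\ref{L2.1} and
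Theorem~\ref{T1.3}, condition \eqref{1.3} is equivalent to $\sum T_j<\infty$,
and the conditions on $\alpha$ can be read off from $\beta$ and $\gamma$ by
\eqref{2.2}. Two observations apply to both theorems.

\begin{itemize}
\item[(i)] If $\sum T_j<\infty$, then $\beta_j\to0$. So $\inf_j\rho_j>0$, and
the first term in \eqref{1.7} shows that $\gamma\in\ell^2$.
\item[(ii)] If $\gamma\in\ell^2$ and $\beta\in\ell^6$, then the first, second,
and fifth terms in \eqref{1.7} are summable.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Here $\abs{a}<1$. If $\gamma\in\ell^2$ and $\beta\in\ell^4$, then
$\sum T_j<\infty$ by (ii), since the third and fourth terms in \eqref{1.7} are
quartic in $\beta$.

Conversely, let $\sum T_j<\infty$. By (i), $\gamma\in\ell^2$. Since
$2(\beta_{j-1}-a\beta_j)=\gamma_j-(\beta_{j+1}-\beta_{j-1})$, we have
\begin{align*}
(1-\abs{a})\abs{\beta_j}^2
&\le\abs{\beta_j}\bigl(\abs{\beta_j}-\abs{\beta_{j-1}}\bigr)
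+\abs{\beta_j}\,\abs{\beta_{j-1}-a\beta_j}\\
&\le\abs{\beta_j^2-\beta_{j-1}^2}+\tfrac12\abs{\gamma_j}
+\tfrac12\abs{\beta_j}\,\abs{\beta_{j+1}-\beta_{j-1}}.
\end{align*}
The last line is at most $\frac32T_j^{1/2}+\frac12\abs{\gamma_j}$, which is
square summable. Thus $\beta\in\ell^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Here $a=1$. Put $u_j=\abs{\beta_j}^2\beta_j$. If $\sum T_j<\infty$, then
$\gamma\in\ell^2$ by (i), and $\gamma-2u\in\ell^2$ by the second term in
\eqref{1.7}. So $u\in\ell^2$, that is, $\beta\in\ell^6$.

Conversely, let $\gamma\in\ell^2$ and $\beta\in\ell^6$. Put
\[
d_j=\beta_j-\beta_{j-1},\qquad
D_j=\bigl(\abs{\beta_j}^2+\abs{\beta_{j-1}}^2\bigr)\abs{d_j}^2.
\]
The third and fourth terms in \eqref{1.7} are at most $2D_j+2D_{j+1}$ and
$2D_j$, respectively. By (ii), it is enough to show that $\sum D_j<\infty$.
Multiplying out gives the familiar monotonicity identity
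\[
2\Real\bigl[\bar d_j(u_j-u_{j-1})\bigr]
=D_j+\bigl(\abs{\beta_j}^2-\abs{\beta_{j-1}}^2\bigr)^2.
\]
Since $d_{j+1}-d_j=\gamma_j$ and $u_{-1}=0$, summation by parts and the
Cauchy--Schwarz inequality yield
\[
\sum_{j=0}^nD_j
\le2\Real\Bigl[\bar d_{n+1}u_n-\sum_{j=0}^n\bar\gamma_ju_j\Bigr]
\le4+2\|\gamma\|_2\|\beta\|_6^3
\]
for every $n$.
\end{proof}

\end{document}
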